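\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{{\rm e}}
\newcommand{\ue}{u^\eps}
\newcommand{\weakly}{\rightharpoonup}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[The variational approach to Navier-Stokes by time change]{The variational approach to Navier-Stokes:\\ a short proof by time change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{35Q30, 76D05}
\keywords{Navier-Stokes system, WIDE functional, inner variations, weak solutions}

\begin{abstract}
Ortiz, Schmidt, and Stefanelli proved that minimizers of sufficiently
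stabilized Weighted Inertia-Dissipation-Energy (WIDE) functionals
converge along subsequences to Leray-Hopf solutions of the
Navier-Stokes system. We give a short proof, based on comparing a
minimizer with the same flow run more slowly. The comparison makes no
use of the stabilization, so that the theorem extends to the
unstabilized functional.
\end{abstract}

\maketitle

\tableofcontents

%--------------------------------------------------------------------------
\section{Introduction}
%--------------------------------------------------------------------------

The velocity $u:\Omega\times(0,\infty)\to\R^3$ of an incompressible
fluid of viscosity $\nu>0$ filling a bounded region $\Omega\subset\R^3$
obeys the Navier-Stokes system
\begin{equation}\label{eq:NSE}
  D_tu-\nu\Delta u+\nabla\pi=0,\qquad \div u=0,
\end{equation}
where $D_tu:=\partial_tu+u\cdot\nabla u$ is the acceleration and $\pi$
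the pressure. {\sc Ortiz, Schmidt, \& Stefanelli} \cite{OSS} proposed
to solve \eqref{eq:NSE} by minimizing the {\it Weighted
Inertia-Dissipation-Energy} (WIDE) functionals
\begin{equation}\label{eq:I}
  I^\eps(u)=\int_0^\infty\!\!\int_\Omega\e^{-t/\eps}\left\{\frac12|D_tu|^2
  +\frac\sigma2|u\cdot\nabla u|^2+\frac{\nu}{2\eps}|\nabla u|^2\right\}dx\,dt
\end{equation}
among divergence-free fields with no-slip boundary conditions and
prescribed initial value. Their main result \cite[Thm.~3.2]{OSS} is the
convergence of minimizers to a Leray-Hopf solution, provided that the
{\it stabilization} parameter $\sigma$ exceeds $1/8$. The purpose of
this note is to give a simpler proof, which shows that

\begin{center}
  \begin{minipage}{0.8\linewidth}
    \vspace{2mm}
    for every $\sigma\ge0$, any sequence of minimizers of $I^\eps$ with
    $\eps\to0$ has a subsequence converging to a Leray-Hopf solution of
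    \eqref{eq:NSE} (Theorem \ref{theo:main}).
    \vspace{2mm}
  \end{minipage}
\end{center}

The heart of the matter is the energy estimate. In \cite{OSS} it comes
from testing the Euler-Lagrange equations with $\eta(t)u$, that is, from
varying the amplitude of $u$. Under this variation the two parts of
$D_tu$ scale differently. One is left with the quadratic form
$|\partial_tu|^2+3\,\partial_tu\cdot(u\cdot\nabla u)+2(1+\sigma)|u\cdot\nabla u|^2$,
which is positive definite only for $\sigma>1/8$.

We let instead the fluid particles run along their paths more slowly,
reaching at time $\tau(t)$ the position they had at time $t$. The new
velocity $\tilde u$ satisfies
\begin{equation}\label{eq:slow}
  \tilde u\circ\tau=\frac{u}{\tau'},\qquad
  (D_t\tilde u)\circ\tau=\frac{1}{(\tau')^2}\Big(D_tu-\frac{\tau''}{\tau'}\,u\Big).
\end{equation}
The acceleration now transforms as a whole. Slowing down lowers each
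term of $I^\eps$, and the only price is the braking term containing
$\tau''$. To first order this price is a multiple of
$\int_\Omega D_tu\cdot u\,dx$, the derivative of the kinetic energy.
The energy inequality just says that, at a minimizer, the gain does not
exceed the price.

One further variation, by a function smooth in time and Lipschitz in
space, delivers both the bound on $\partial_tu$ and the limit equation.
Several steps of \cite{OSS} thus disappear: the Euler-Lagrange equations
for test functions as rough as the minimizer, the coercivity of the
above quadratic form, the strong form of the equations in a dual space,
and their integration backwards from $t=\infty$.

Let us put the argument in context. Exponentially weighted functionals
for problems with inertia go back to a conjecture of {\sc De Giorgi}
\cite{DeGiorgi}; see \cite{survey} for a survey. The idea of deriving
energy estimates for them by reparametrizing time is due to {\sc Serra
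\& Tilli} \cite{ST12,ST16} in the case of wave equations, and is used
for gradient flows by {\sc Rossi, Savar\'e, Segatti, \& Stefanelli}
\cite{RSSS}. Formula \eqref{eq:slow} is the Eulerian form of this
variation applied to the particle paths, in terms of which $I^\eps$ is
derived in \cite[Sec.~2]{OSS}. Our dual estimate is a transposed version
of the convolution argument of \cite{OSS}, credited there to {\sc Lions}
\cite{Lions65}. The comparison with a constant trajectory and the
compactness step are as in \cite{OSS}.

The result of \cite{OSS} has been extended to non-Newtonian fluids by
{\sc Bathory \& Stefanelli} \cite{BS} and by {\sc Lienstromberg,
Schiffer, \& Schubert} \cite{LSS}. Both papers use stabilizing terms of
higher growth in the velocity gradient. Whether stabilization can be
dispensed with is posed as an open problem in \cite[Sec.~3]{OSS} and
again in \cite[Sec.~2.3]{BS}. The case $\sigma=0$ of Theorem
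\ref{theo:main} gives a positive answer in the setting of \cite{OSS}.

%--------------------------------------------------------------------------
\section{Statement of the main result}
%--------------------------------------------------------------------------

We work in the setting of \cite{OSS}. The set $\Omega\subset\R^3$ is
open, bounded, and Lipschitz, and $\|\cdot\|$ and $(\cdot,\cdot)$ are
the norm and the scalar product of $L^2(\Omega)$, for any number of
components. The Hilbert spaces $H$, $V$, and $V_s$ are the closures of
$\{v\in C^\infty_{\rm c}(\Omega;\R^3):\div v=0\}$ in $L^2$, $H^1_0$, and
$H^s\cap H^1_0$, respectively. We always take $s>5/2$, so that
\[
  V_s\hookrightarrow W^{1,\infty}(\Omega;\R^3),\qquad
  V_s\hookrightarrow V\hookrightarrow H\equiv H'\hookrightarrow V'\hookrightarrow V_s'.
\]
Functions in $L^1(\Omega;\R^3)$ act on $V_s$ by integration. The maps
$A,B:V\to V'$ are given by
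$\langle Av,w\rangle=(\nabla v,\nabla w)$ and
$\langle B(v),w\rangle=\int_\Omega(v\cdot\nabla v)\cdot w\,dx$. By the
H\"older and Sobolev inequalities,
\begin{equation}\label{eq:AB}
  \|Av\|_{V'}\le C\|\nabla v\|,\quad
  \|B(v)\|_{V'}\le C\|\nabla v\|^2,\quad
  \|B(v)\|_{V_s'}\le C\|v\|\,\|\nabla v\|.
\end{equation}

Fix $\nu>0$, $\sigma\ge0$, and $u_0\in H$. If $\sigma=0$, all terms
carrying the factor $\sigma$ are to be omitted. Let $\eps>0$ run through
a sequence tending to $0$, and let $\ue_0\in V$ satisfy
\begin{equation}\label{eq:data}
  \ue_0\to u_0\ \text{ in }H,\qquad
  \|\nabla\ue_0\|^2+\eps\|\ue_0\cdot\nabla\ue_0\|^2\le C_0\eps^{-1}.
\end{equation}
The functional $I^\eps$ is minimized on
\[
  U^\eps:=\big\{u\in L^2_{\rm loc}(0,\infty;V):\
  D_tu,\ \sigma u\cdot\nabla u\in L^2_{\rm loc}(0,\infty;L^2(\Omega;\R^3)),\
  u(0)=\ue_0\big\},
\]
where `loc' means on $(0,T)$ for every $T>0$. Each $u\in U^\eps$ lies in
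$W^{1,1}(0,T;L^1(\Omega;\R^3))$, because
$\partial_tu=D_tu-u\cdot\nabla u$, and pointwise values refer to its
continuous representative. The constant trajectory $\ue_0$ is
admissible, whence
\begin{equation}\label{eq:inf}
  2\eps\inf_{U^\eps}I^\eps\le(1+\sigma)\eps^2\|\ue_0\cdot\nabla\ue_0\|^2
  +\nu\eps\|\nabla\ue_0\|^2\le(1+\sigma+\nu)C_0.
\end{equation}

\begin{definition}[Leray-Hopf solutions]\label{def:LH}
A \emph{Leray-Hopf solution} of \eqref{eq:NSE} is a function
$u\in L^2(0,\infty;V)$ with $\partial_tu\in L^1(0,\infty;V')$,
$u(0)=u_0$, and
\begin{equation}\label{eq:NS}
  \partial_tu+B(u)+\nu Au=0\quad\text{in }V',\ \text{a.e. in }(0,\infty).
\end{equation}
\end{definition}

\begin{theorem}[Convergence of minimizers]\label{theo:main}
Let $\sigma\ge0$ and let $\ue$ minimize $I^\eps$ on $U^\eps$. There is a
Leray-Hopf solution $u\in L^2(0,\infty;V)\cap L^\infty(0,\infty;H)$ such
that, along a subsequence and for all $s>5/2$,
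\begin{equation}\label{eq:conv}
  \ue\weakly u\quad\text{in }L^2(0,\infty;V),\qquad
  \partial_t\ue\weakly\partial_tu\quad\text{in }L^2(0,\infty;V_s').
\end{equation}
Moreover, for $S=0$ and for a.e.\ $S>0$,
\begin{equation}\label{eq:ei}
  \|u(T)\|^2+2\nu\int_S^T\|\nabla u\|^2\,dt\le\|u(S)\|^2\qquad\text{for all }T>S.
\end{equation}
\end{theorem}

Taking $\sigma>1/8$ and $S=0$ one recovers \cite[Thm.~3.2]{OSS}.

Besides elementary facts on Sobolev spaces, we use only the Aubin-Lions
lemma \cite[Thm.~III.2.1]{Temam}: for $T<\infty$, the space
$W_T:=L^2(0,T;V)\cap H^1(0,T;V_s')$ embeds compactly into $L^2(0,T;H)$.
Consequently, $u_k\weakly u$ in $W_T$ implies
\begin{equation}\label{eq:AL}
\begin{gathered}
  u_k\to u\ \text{ in }L^2(0,T;H),\qquad
  u_k\cdot\nabla u_k\weakly u\cdot\nabla u\ \text{ in }L^1(\Omega\times(0,T);\R^3),\\
  u_k(t)\weakly u(t)\ \text{ in }V_s'\ \text{ for all }t\in[0,T].
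\end{gathered}
\end{equation}
Indeed, $u_k\cdot\nabla u_k$ is the product of a strongly and a weakly
convergent sequence in $L^2$, and evaluation at $t$ is a bounded linear
map from $W_T$ to $V_s'$.

Below, $C$ denotes varying constants which depend only on $\Omega$, $s$,
$\sigma$, $\nu$, $C_0$, and $\sup_\eps\|\ue_0\|$.

%--------------------------------------------------------------------------
\section{Existence of minimizers}
%--------------------------------------------------------------------------

We first record the chain rule for the kinetic energy. This is the only
point where $\sigma=0$ calls for an additional argument, namely a
truncation in the spirit of \cite{DL}.

\begin{lemma}[Kinetic energy]\label{lem:kin}
Every $u\in U^\eps$ belongs to $C([0,\infty);H)$, and
\begin{equation}\label{eq:kin}
  \|u(T)\|^2-\|u(S)\|^2=2\int_S^T(D_tu,u)\,dt\qquad\text{for }0\le S<T.
\end{equation}
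\end{lemma}

\begin{proof}
If $\sigma>0$, then $u\in H^1(0,T;H)$ and $(u\cdot\nabla u,u)=0$, and
the claim follows.

If $\sigma=0$, let $\beta_k(z)=\int_0^z\max\{-k,\min\{y,k\}\}\,dy$. For
each component $u_i$ and a.e.\ $t$ we have $\beta_k(u_i)\in H^1_0(\Omega)$,
so that $\int_\Omega u\cdot\nabla\beta_k(u_i)\,dx=0$. As $u_i(x,\cdot)$
is absolutely continuous for a.e.\ $x$, we get
\[
  \int_\Omega\beta_k(u_i(T))\,dx=\int_\Omega\beta_k(u_i(0))\,dx
  +\int_0^T\!\!\int_\Omega\beta_k'(u_i)\,(D_tu)_i\,dx\,dt.
\]
Since $\beta_k(z)\uparrow z^2/2$ and $|\beta_k'(z)|\le|z|$, the limit
$k\to\infty$ gives \eqref{eq:kin} for $S=0$, hence for all $S$. Being
continuous in $L^1$ and having a continuous $L^2$ norm, $u$ is
continuous in $L^2$, and thus in the closed subspace $H$.
\end{proof}

The next statement is \cite[Prop.~4.1]{OSS}. It is not needed for the
proof of Theorem \ref{theo:main} and is included for completeness.

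\begin{proposition}[Existence of minimizers]
$I^\eps$ attains its minimum on $U^\eps$.
\end{proposition}

\begin{proof}
Along a minimizing sequence, $D_tu_k$, $\sigma u_k\cdot\nabla u_k$, and
$\nabla u_k$ are bounded in $L^2(\Omega\times(0,T))$ for each $T$. Hence
$u_k$ is bounded in $L^\infty(0,T;H)$ by \eqref{eq:kin}, and then in
$W_T$ by \eqref{eq:AB}. For a diagonal subsequence and all $T$ we have
$u_k\weakly u$ in $W_T$ and $D_tu_k\weakly a$ in $L^2(\Omega\times(0,T))$.
By \eqref{eq:AL} we can pass to the limit in
$u_k(t)=\ue_0+\int_0^t(D_tu_k-u_k\cdot\nabla u_k)\,dr$ and find
$u(0)=\ue_0$ and $D_tu=a$. Also,
$\sigma u_k\cdot\nabla u_k\weakly\sigma u\cdot\nabla u$ in
$L^2(\Omega\times(0,T))$. Thus $u\in U^\eps$. Weak lower semicontinuity
on $(0,T)$, followed by $T\to\infty$, shows that $u$ is a minimizer.
\end{proof}

%--------------------------------------------------------------------------
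\section{A-priori estimates}
%--------------------------------------------------------------------------

Throughout this section $u=\ue$ is a minimizer of $I^\eps$. We set
\[
  Q:=\|D_tu\|^2+\sigma\|u\cdot\nabla u\|^2,\qquad
  p(r):=1-\e^{-r},\qquad q(r):=1-(1+r)\e^{-r}.
\]
Both $p$ and $q$ increase from $0$ to $1$ on $[0,\infty)$.

\begin{proposition}[Energy estimate]\label{prop:energy}
For $0\le S<T$, with $p$ and $q$ evaluated at $(t-S)/\eps$,
\begin{equation}\label{eq:energy}
  \|u(T)\|^2+\int_S^T\Big\{(3p+q)\,\eps Q+(p+q)\,\nu\|\nabla u\|^2\Big\}\,dt\le\|u(S)\|^2.
\end{equation}
Moreover,
\begin{equation}\label{eq:bounds}
  \sup_{t\ge0}\|u(t)\|^2+\int_0^\infty\big\{\eps Q+\nu\|\nabla u\|^2\big\}\,dt\le C.
\end{equation}
\end{proposition}

\begin{proof}
Let $g\in C^1([0,\infty))$ vanish on $[0,S]$, solve $g''=\e^{t/\eps}$ on
$(S,T)$, and be affine on $[T,\infty)$. Then $g,g'\ge0$ and
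\begin{equation}\label{eq:g}
  \e^{-t/\eps}g''=1,\qquad\e^{-t/\eps}g'=\eps p,\qquad
  \e^{-t/\eps}g=\eps^2q\qquad\text{on }(S,T).
\end{equation}
For $h\ge0$ let $\tau(t)=t+hg(t)$ and define $\tilde u$ by
$\tilde u\circ\tau=u/\tau'$. Note that $\tau(0)=0$, $\tau'(0)=1$, and
$\tau'\ge1$ is bounded and Lipschitz. The chain rule gives
\[
  (\partial_t\tilde u)\circ\tau=\frac1{(\tau')^2}\Big(\partial_tu-\frac{hg''}{\tau'}u\Big),
  \qquad(\tilde u\cdot\nabla\tilde u)\circ\tau=\frac{u\cdot\nabla u}{(\tau')^2}.
\]
Hence $\tilde u\in U^\eps$ and, changing variables,
$2I^\eps(\tilde u)=\int_0^\infty F(h,t)\,dt$ with
\[
  F(h,t)=\e^{-\tau/\eps}\left\{\frac1{(\tau')^3}\Big\|D_tu-\frac{hg''}{\tau'}u\Big\|^2
  +\frac{\sigma}{(\tau')^3}\|u\cdot\nabla u\|^2+\frac{\nu}{\eps\tau'}\|\nabla u\|^2\right\}.
\]
Outside $[S,T]$ we have $g''=0$, so that $F(h,t)\le F(0,t)$ there. As
$I^\eps(u)$ is finite and minimal, the function
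$h\mapsto\int_S^TF(h,t)\,dt$ must take its minimum over $h\ge0$ at $h=0$.

On $(S,T)$, $F$ is a linear combination of the integrable functions $Q$,
$(D_tu,u)$, $\|u\|^2$, and $\|\nabla u\|^2$, with coefficients smooth in
$(h,t)\in[0,1]\times[S,T]$. We may thus differentiate under the integral
at $h=0$ and obtain
\[
  \int_S^T\e^{-t/\eps}\Big\{2g''(D_tu,u)+\Big(3g'+\frac g\eps\Big)Q
  +\Big(g'+\frac g\eps\Big)\frac\nu\eps\|\nabla u\|^2\Big\}\,dt\le0.
\]
By \eqref{eq:g} and \eqref{eq:kin} this is \eqref{eq:energy}.

For $S=0$, both $3p+q$ and $p+q$ are at least $1-\e^{-t/\eps}$. Adding
\[
  \int_0^T\e^{-t/\eps}\big\{\eps Q+\nu\|\nabla u\|^2\big\}\,dt\le2\eps I^\eps(u)\le C,
\]
which holds by \eqref{eq:inf}, we get \eqref{eq:bounds}.
\end{proof}

\begin{proposition}[Dual estimate]\label{prop:dual}
We have $\|\partial_tu\|_{L^2(0,\infty;V_s')}\le C$ and, for all
$\chi\in C^\infty_{\rm c}(0,\infty;V_s)$,
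\begin{equation}\label{eq:EL}
  \left|\int_0^\infty\big\{(D_tu,\chi+\eps\partial_t\chi)+\nu(\nabla u,\nabla\chi)\big\}\,dt\right|
  \le C\sqrt\eps\,\sup_{t\ge0}\|\chi(t)\|_{V_s}.
\end{equation}
\end{proposition}

\begin{proof}
Given $\psi\in C^\infty_{\rm c}(0,\infty;V_s)$, let
\[
  \varphi(t)=\int_0^t\e^{r/\eps}\psi(r)\,dr,\qquad\chi=\eps^{-1}\e^{-t/\eps}\varphi,
\]
so that $\chi$ is the solution of $\chi+\eps\partial_t\chi=\psi$ with
$\chi(0)=0$. In particular, every $\chi\in C^\infty_{\rm c}(0,\infty;V_s)$
arises in this way. By the Poincar\'e inequality,
\begin{equation}\label{eq:prod}
  \|u\cdot\nabla w+w\cdot\nabla u\|\le C\|\nabla u\|\,\|w\|_{V_s}\qquad\text{for }w\in V_s.
\end{equation}
Since $\varphi(0)=0$ and $\varphi$, $\partial_t\varphi$ are bounded in
$V_s$, it follows that $u+h\varphi\in U^\eps$ for all $h\in\R$ and that
$I^\eps(u+h\varphi)$ is a polynomial in $h$ with finite coefficients.
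Its linear coefficient vanishes, which reads
\[
  \int_0^\infty\!\big\{(D_tu,\psi)+\nu(\nabla u,\nabla\chi)\big\}\,dt
  =-\eps\int_0^\infty\!\big(D_tu+\sigma u\cdot\nabla u,\ u\cdot\nabla\chi+\chi\cdot\nabla u\big)\,dt.
\]
By \eqref{eq:bounds}, the norm of $D_tu+\sigma u\cdot\nabla u$ in
$L^2(\Omega\times(0,\infty))$ is at most $C/\sqrt\eps$, and that of
$\nabla u$ is at most $C$. Hence \eqref{eq:prod} gives \eqref{eq:EL} for
all $\chi$ of the above form.

Next, we integrate
$\|\psi\|_{V_s}^2=\|\chi+\eps\partial_t\chi\|^2_{V_s}\ge\|\chi\|_{V_s}^2+\eps\frac{d}{dt}\|\chi\|_{V_s}^2$
to find
\[
  \eps\|\chi(T)\|_{V_s}^2+\int_0^T\|\chi\|_{V_s}^2\,dt\le\|\psi\|^2_{L^2(0,\infty;V_s)}
  \qquad\text{for all }T>0.
\]
Inserted in \eqref{eq:EL}, this yields
$|\int_0^\infty(D_tu,\psi)\,dt|\le C\|\psi\|_{L^2(0,\infty;V_s)}$. By
density, $\|D_tu\|_{L^2(0,\infty;V_s')}\le C$. The same bound holds for
$B(u)$ by \eqref{eq:AB} and \eqref{eq:bounds}, and hence for
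$\partial_tu=D_tu-B(u)$.
\end{proof}

%--------------------------------------------------------------------------
\section{Convergence}
%--------------------------------------------------------------------------

We can now prove Theorem \ref{theo:main}. By \eqref{eq:bounds}, a
subsequence of $\ue$ converges weakly in $L^2(0,\infty;V)$ to some
$u\in L^\infty(0,\infty;H)$. For each $s>5/2$, the derivatives
$\partial_t\ue$ converge to $\partial_tu$ as distributions and are
bounded in $L^2(0,\infty;V_s')$ by Proposition \ref{prop:dual}. This
proves \eqref{eq:conv}, so that \eqref{eq:AL} applies on every $(0,T)$.
As $\ue(t)$ is bounded in $H$, we get $\ue(t)\weakly u(t)$ in $H$ for all
$t\ge0$. In particular, $u(0)=u_0$.

Fix $\chi\in C^\infty_{\rm c}(0,\infty;V_s)$ and let $\eps\to0$ in
\eqref{eq:EL}. The term containing $\eps\partial_t\chi$ is
$O(\sqrt\eps)$ by \eqref{eq:bounds}, and the others converge by
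\eqref{eq:conv} and \eqref{eq:AL}. Therefore
\begin{equation}\label{eq:limit}
  \partial_tu+B(u)+\nu Au=0\quad\text{in }V_s',\ \text{a.e. in }(0,\infty).
\end{equation}

By \eqref{eq:data} and \eqref{eq:AL}, along a further subsequence
$\ue(S)\to u(S)$ in $H$ for $S=0$ and for a.e.\ $S>0$. For such $S$ and
$0<\delta<T-S$, inequality \eqref{eq:energy} gives
\[
  \|\ue(T)\|^2+\big(p(\delta/\eps)+q(\delta/\eps)\big)\,\nu
  \int_{S+\delta}^T\|\nabla\ue\|^2\,dt\le\|\ue(S)\|^2.
\]
We let $\eps\to0$, using weak lower semicontinuity, and then
$\delta\to0$. This proves \eqref{eq:ei}.

It remains to check that $\partial_tu$ is integrable in $V'$ on the
whole half-line, as Definition \ref{def:LH} requires. This follows from
the classical decay argument. Let $y(S)=\int_S^\infty\|\nabla u\|^2\,dt$.
By \eqref{eq:ei} and the Poincar\'e inequality,
$2\nu y\le\|u\|^2\le-Cy'$ a.e. Thus $y$ decays exponentially and
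\[
  \int_0^\infty\|\nabla u\|\,dt\le\sum_{n=0}^\infty y(n)^{1/2}<\infty.
\]
By \eqref{eq:AB}, both $Au$ and $B(u)$ belong to $L^1(0,\infty;V')$.
Hence \eqref{eq:limit} shows that $\partial_tu\in L^1(0,\infty;V')$ and
that \eqref{eq:NS} holds. \qed

\end{document}
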